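\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\s}{{\mathsf s}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\td}{\tilde\partial}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Classification of vertex operators]{Classification of vertex operators arising from Jacobi--Trudi identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jing and Rozhkovskaya attached an action of the Clifford algebra to every basis of a polynomial ring given by a generalized Jacobi--Trudi determinant, and factored the fermion fields in three families of examples. We find all the bases for which a factorization exists, allowing arbitrary generating functions for the fermions. Up to a zero mode, multiplications separate from differentiations exactly for linear recurrences twisted by a KP tau-function, and the differential exponent can have finite order exactly for linear recurrences. A vertex operator in the strict sense exists exactly for three explicit families of recurrences. As an application, we answer a question of Fauser, Jarvis and King on Jacobi--Trudi formulas for plethystic characters.
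\end{abstract}
\maketitle

\section{Introduction}

The boson-fermion correspondence realizes the Clifford algebra of free fermions on copies of the ring of symmetric functions. It contains two statements. First, the fermions act on Schur functions by inserting and deleting rows of the Jacobi--Trudi determinant. Second, their generating functions are vertex operators, that is, products of an exponential of multiplication operators and an exponential of derivations. The first statement involves only a basis of a vector space. The second ties this basis to the product in the ring, and it is the one needed for soliton equations and vertex algebras (see e.g.\ \cite{KRR,MJD}).

Jing and Rozhkovskaya \cite{JR} extended the first statement, together with the Giambelli identity, to bases of the form $s_\lambda=\det[h^{(j-1)}_{\lambda_i-i+1}]$. They obtained a version of the second statement in three cases: characters of the classical Lie algebras, shifted Schur functions, and linear recurrences with constant coefficients. For a general linear recurrence they gave a matrix relation instead, and noted that a factorization might not exist. This leaves open the question of which Jacobi--Trudi bases have vertex operators.

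\medskip

In this paper we answer that question for the whole class considered in \cite{JR}. Shifted Schur functions already call for generating functions in falling factorials, so we allow every generating function $\sum_k\phi_k(t)\psi_k$ whose coefficients are Laurent series. There are three natural meanings of a factorization, and each has a necessary and sufficient condition.

\begin{enumerate}
\item Multiplications can be separated from differentiations, up to an invertible factor independent of $t$, if and only if the basis comes from a linear recurrence twisted by a tau-function of the KP hierarchy. The same condition governs the decomposition used in \cite{JR} (Theorem \ref{t1}).
\item The differential exponent can have finite order if and only if the basis comes from a linear recurrence. It can then be taken of order one (Theorem \ref{t2}).
\item The generating function can be a multiplication operator composed with an algebra homomorphism if and only if the recurrence can be given by one of the operators
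\[
f(u),\qquad f(u)+c\,u\partial_u,\qquad f(u)\,q^{u\partial_u},
\]
where $f$ is a Laurent series with a simple pole. Such a generating function is unique up to a scalar factor and a substitution of the variable (Theorem \ref{t3}).
\end{enumerate}
In each case we give a closed formula. In particular, every linear recurrence has a decomposition of the kind sought in \cite{JR}, once the generating function is chosen suitably. The factored examples of \cite{JR} belong to the first two families in (3).

Two observations drive the proofs of necessity. Counting dimensions among two-row Schur functions forces the series $\phi_k$ to be triangular in a suitable local parameter. If a field is multiplicative, then the module spanned by the columns of the Jacobi--Trudi matrix becomes a polynomial ring in one variable, and multiplication by that variable turns out to be a recurrence with scalar coefficients.

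\medskip

Earlier work constructs vertex operators for particular families. For symplectic and orthogonal characters this was done by Baker \cite{Ba} and by Jing and Nie \cite{JN}, and for shifted Schur functions in \cite{JR,JR2}. Bump, Hardt and Scrimshaw \cite{BHS1,BHS2} treated the double Schur functions, which correspond to bidiagonal recurrences, by means of deformed fields and a deformed shift operator. Proposition \ref{formulas} carries this kind of formula over to all recurrences. (The second family of parameters in \cite{BHS1} requires a completion and lies outside our setting.) The idea of conjugating a recurrence to the shift comes from Harnad and Lee \cite{HL}, who used it in finitely many variables to extend \cite{SV}. Linear transformations of vertex operators are studied in \cite{Ro}. Fauser, Jarvis and King \cite{FJK} twisted Schur functions by skewing operators and obtained fields with exponents of higher order. They asked whether their functions fit the scheme of \cite{JR}, and Corollary \ref{pleth} settles this. We know of no earlier converse to these constructions. The necessity statements in Theorems \ref{t1}--\ref{t3} are the main contribution of this paper.

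\medskip

Section 2 recalls the classical formulas and a fact about tau-functions. Section 3 sets up the general Jacobi--Trudi identity and linear recurrences. Section 4 contains the closed formulas and the classification. Section 5 applies them to examples.

\section{Boson-fermion correspondence}

Let $\Lambda=\bC[p_1,p_2,\dots]$ be the ring of symmetric functions, where $p_n=\frac1n\sum_i x_i^n$. Write $\s_\lambda$ for the classical Schur functions. The Jacobi--Trudi determinant defines $\s_\lambda$ for every integer vector $\lambda$. Sorting the rows shows that the result is zero or, up to sign, the Schur function of a partition. For a partition $\lambda$ put
\begin{equation}\label{S}
S_k\s_\lambda=\s_{(k,\lambda)},\qquad
S^*_k\s_\lambda=\sum_{i\ge1}(-1)^{i-1}\delta_{k,\lambda_i-i+1}\,
\s_{(\lambda_1+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\dots)}.
\end{equation}
The Clifford algebra acts on $\bigoplus_{m\in\bZ}z^m\Lambda$. On the $m$th summand its generators are
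\begin{equation}\label{psi}
\psi_k=zS_{k-m-1},\qquad \psi_k^*=z^{-1}S^*_{k-m}.
\end{equation}
The vertex operator presentation (see \cite{KRR} or \cite[I.5, Example 29]{Md}) is
\begin{equation}\label{classical}
\sum_k v^kS_k=\exp\Big(\sum_{n\ge1}p_nv^n\Big)\Gamma(v),\qquad
\sum_k v^{-k}S^*_k=\exp\Big(-\sum_{n\ge1}p_nv^n\Big)\Gamma(v)^{-1},
\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma(v)=\exp\Big(-\sum_{n\ge1}\frac{v^{-n}}{n}\,\partial_{p_n}\Big)
\end{equation}
is the homomorphism $p_n\mapsto p_n-v^{-n}/n$. The involution $\omega\colon\s_\lambda\mapsto\s_{\lambda'}$ sends $p_n$ to $(-1)^{n-1}p_n$. Hence
\begin{equation}\label{omega}
\omega S_k\omega=(-1)^kS^*_{-k}.
\end{equation}

\subsection*{Tau-functions}
Let $\s_\mu(\xi)$ be $\s_\mu$ with $p_n$ replaced by a variable $\xi_n$, and put $[v]=(v,v^2/2,v^3/3,\dots)$. By a \emph{tau-function} we mean a formal series
\begin{equation}\label{tau}
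\tau(\xi)=\sum_\mu\det\big[\eta^{(j-1)}_{\mu_i-i+1}\big]\,\s_\mu(\xi),
\end{equation}
where, for $p\ge0$, the series $\eta_p(v)=\sum_k\eta^{(p)}_kv^k\in\bC((v))$ has lowest term $v^{-p}$. The Cauchy--Binet formula gives
\begin{equation}\label{miwa}
\tau([v_1]+\dots+[v_n])=\det[\eta_{j-1}(v_i)]\big/\det[v_i^{1-j}].
\end{equation}
By Sato's theory \cite{MJD}, the series \eqref{tau} are the formal tau-functions of the KP hierarchy with constant term $1$. Put $w=\log\tau$ and $\Delta_aw=w(\xi+[a])-w(\xi)$. The differential Fay identity of Adler and van Moerbeke (see \cite[(2.6)]{Ta}) states that
\begin{equation}\label{fay}
(a-b)\big(e^{\Delta_a\Delta_bw}-1\big)=ab\,\partial_{\xi_1}(\Delta_aw-\Delta_bw).
\end{equation}
In the next lemma, which may well be known, every $\xi_n$ has degree one.

\begin{lemma}\label{gauss}
If $\Delta_aw$ has finite degree in $\xi$, then its degree is at most one.
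\end{lemma}

\begin{proof}
The series $X=\Delta_a\Delta_bw$ has finite degree, and so does $e^X$ by \eqref{fay}. The operator $\mathcal E=\sum\xi_n\partial_{\xi_n}$ satisfies $\mathcal Ee^X=e^X\mathcal EX$. If $X$ had positive degree, the right side would have larger degree than the left. So $\Delta_b(\Delta_aw)$ is independent of $\xi$. The coefficient of $b^n$ in $\Delta_b$ is $\frac1n\partial_{\xi_n}$ plus products of at least two derivatives with smaller indices. By induction on $n$, each $\partial_{\xi_n}\Delta_aw$ is independent of $\xi$.
\end{proof}

\section{General Jacobi--Trudi identity and linear recurrences}

\subsection*{Systems}
Let $B=\bC[h_1,h_2,\dots]$ with $\deg h_k=k$. Put $h_0=1$ and $h_k=0$ for $k<0$. Let $B^{\le n}$ be the space of elements of degree at most $n$, and let $K$ be the field of fractions of $B$. The order $\ord F$ of a Laurent series $F$ is its lowest exponent, and $\ord 0=\infty$.

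\begin{definition}
A \emph{system} is a sequence of series $H^{(p)}=\sum_kh^{(p)}_ku^k\in B((u))$, $p\ge0$, with
\begin{equation}\label{axioms}
h^{(0)}_k=h_k,\qquad h_k^{(p)}\in B^{\le k+p},\qquad H^{(p)}\in u^{-p}+u^{1-p}B[[u]],
\end{equation}
such that the determinants
\begin{equation}\label{jt}
s_\lambda=\det\big[h^{(j-1)}_{\lambda_i-i+1}\big]_{1\le i,j\le l},
\end{equation}
indexed by partitions $\lambda=(\lambda_1,\dots,\lambda_l)$, form a basis of $B$. Two systems are \emph{equivalent} if they have the same $s_\lambda$.
\end{definition}

These are the hypotheses of \cite[Section 3]{JR}. We omit the entries with $p<0$, which do not occur in \eqref{jt}. Appending zeros to $\lambda$ does not change $s_\lambda$. By counting dimensions, the $s_\lambda$ with $|\lambda|\le n$ form a basis of $B^{\le n}$. So their components $\bar s_\lambda$ of degree $|\lambda|$ form a homogeneous basis of $B$.

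Following \cite{JR}, define linear operators $D_p$ on $B$ by
\[
D_ps_\lambda=\det\big[h^{(j)}_{\lambda_i-i}\big]_{1\le i\le l,\ 0\le j\le l,\ j\ne p}\quad(0\le p\le l),
\qquad D_ps_\lambda=0\quad(p>l).
\]
They satisfy $D_pB^{\le n}\subset B^{\le n-p}$.

\subsection*{Hook Schur functions}
Adding $\sum_{r<p}b_{pr}H^{(r)}$ to $H^{(p)}$, with $b_{pr}\in B^{\le p-r}$, produces an equivalent system. We call this a column operation.

\begin{lemma}\label{reduced}
Column operations bring any system to the \emph{reduced} form
\begin{equation}\label{w}
w_p=\sum_kw^{(p)}_ku^k=u^{-p}+(-1)^p\sum_{k\ge1}s_{(k,1^p)}u^k.
\end{equation}
The module $W=\bigoplus_pBH^{(p)}$ depends only on the equivalence class, and $W\cap\bC((u))=0$.
\end{lemma}

\begin{proof}
Define $w_p=H^{(p)}-\sum_{r<p}h^{(p)}_{-r}w_r$ recursively. Then $w_k^{(p)}=\delta_{k,-p}$ for $k\le0$. For $\lambda=(k,1^p)$ all rows of \eqref{jt} but the first are now unit vectors, so $s_{(k,1^p)}=(-1)^pw_k^{(p)}$. This proves \eqref{w} and the assertion about equivalence. If $\sum b_pw_p\in\bC((u))$, then the coefficients of $u^{-p}$ show that $b_p\in\bC$. The coefficient of $u$ and the independence of $1,s_{(1)},s_{(1^2)},\dots$ then give $b_p=0$.
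\end{proof}

\begin{remark}\label{transpose}
The determinants \eqref{jt} satisfy the Giambelli identity $s_{(\alpha|\beta)}=\det[s_{(\alpha_i|\beta_j)}]$; see \cite[Theorem 3.1]{JR} and the ninth variation in \cite{Md1}. Only the last condition in \eqref{axioms} is needed for this. The family $s_{\lambda'}$ satisfies the same identity. It is therefore given by \eqref{jt}, for the matrix \eqref{w} built from its own hooks. This \emph{transposed} family has all the properties of a system, except that its one-row elements $s_{(1^k)}$ need not generate $B$.
\end{remark}

\subsection*{Linear recurrences}
A \emph{recurrence operator} is a linear operator $T$ on $\bC((u))$ that lowers the order of every nonzero series by exactly one. In coordinates,
\[
(TF)_k=\sum_{i\le k+1}t_{ki}F_i,\qquad t_{k,k+1}\ne0.
\]
It is invertible, and we extend it to $B((u))$ by the same formula. The recurrences of \cite[Section 5]{JR} are those with $t_{k,k+1}=1$.

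The series $T^{-j}1$ has order $j$ for all $j\in\bZ$. Hence there is a unique order-preserving linear bijection $g\colon\bC((u))\to\bC((v))$ with $g(T^{-j}1)=v^j$. Equivalently, $g(1)=1$ and $gT=v^{-1}g$. Put
\[
\varphi_k(v)=g(u^k)=c_kv^k+\cdots,\qquad c_k\ne0.
\]
Let $\varphi_k^*\in v^{-k}\bC[[v]]$ be the dual series, defined by the condition that $\varphi_k^*\varphi_j$ has constant term $\delta_{jk}$. Define
\begin{equation}\label{rec}
H^{(p)}=c_{-p}T^pH^{(0)},
\end{equation}
and let $s^T_\lambda$ be the corresponding determinants \eqref{jt}. Finally, define $p_n\in B$ by
\[
H_T(v)=g(H^{(0)})=\sum_{k\ge0}h_k\varphi_k(v)=\exp\Big(\sum_{n\ge1}p_nv^n\Big).
\]
The element $p_n\in B^{\le n}$ is $c_nh_n$ plus a polynomial in $h_1,\dots,h_{n-1}$. So the $p_n$ generate $B$ freely.

\begin{proposition}\label{recprop}
Let $T$ and $T'$ be recurrence operators.
\begin{enumerate}
\item The series \eqref{rec} form a system.
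\item One has $s^T_\lambda=s_\lambda^{T'}$ for all $\lambda$ if and only if $T'=\alpha T+\beta$ with $\alpha,\beta\in\bC$.
\item The operator $D_0$ of the system \eqref{rec} is bijective on each $B^{\le n}$. It is an algebra homomorphism if and only if $uTu^{-1}=\alpha T+\beta$ with $\alpha,\beta\in\bC$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The lowest term of $T^pu^{k+p}$ is $(c_{k+p}/c_k)u^k$. So $h_k^{(p)}$ equals $(c_{-p}/c_k)\,c_{k+p}h_{k+p}$ plus terms of smaller degree, and \eqref{axioms} holds. The top component of $s^T_\lambda$ is a nonzero multiple of $\det[c_{\lambda_i-i+j}h_{\lambda_i-i+j}]$. These are the classical Schur functions in the generators $c_kh_k$, so they form a basis.

(2) If $T'=\alpha T+\beta$, the systems differ by column operations. Conversely, suppose they are equivalent. Then $T$ and $T'$ preserve the same module $W$, and $T'H^{(0)}=\alpha TH^{(0)}+\beta H^{(0)}$ with $\alpha\in\bC$ and $\beta\in B$. The coefficient of $u$ shows that $\beta h_1$ is a linear combination of the $h_k$, so $\beta\in\bC$. Thus $N=T'-\alpha T-\beta$ kills $u^k$ for $k\ge0$. If it kills $u^k$ for all $k>-p$, then $Nu^{-p}=NH^{(p)}\in W\cap\bC((u))=0$. Hence $N=0$.

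(3) Let $\Theta$ be the endomorphism of the algebra $B$ with $\Theta h_k=h^{(1)}_{k-1}$, that is, $\Theta H^{(0)}=uH^{(1)}$. By the proof of (1), it is an automorphism preserving the filtration. Put $T^+=uTu^{-1}$. Then $\Theta((T^+)^pH^{(0)})=uT^pH^{(1)}$, so $\Theta$ maps the $p$th series of the system of $T^+$ to $uH^{(p+1)}$. Therefore
\[
D_0s^T_\lambda=\Theta s_\lambda^{T^+},
\]
and $D_0$ is bijective on $B^{\le n}$. Also $D_0h_k=\Theta h_k$. So $D_0$ is a homomorphism if and only if $D_0=\Theta$, that is, $s^T_\lambda=s^{T^+}_\lambda$ for all $\lambda$. Now apply (2).
\end{proof}

\subsection*{Twisting by a tau-function}
Fix $T$ and put $\td=(\partial_{p_1},\frac12\partial_{p_2},\frac13\partial_{p_3},\dots)$. For a tau-function $\tau$, the operator $\tau(\td)$ is invertible on each $B^{\le n}$, and
\begin{equation}\label{commute}
\tau(\td)\circ H_T(v)=H_T(v)\circ\tau(\td+[v]).
\end{equation}
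In particular, $\tau(\td)$ fixes all the $h_k$ if and only if $\eta_0(v)=\tau([v])=1$.

\begin{lemma}\label{twist}
If $\eta_0=1$, then the series $H^{(p)}=c_{-p}\eta_p(T^{-1})H^{(0)}$ form a system, and $s_\lambda=\tau(\td)s_\lambda^T$.
\end{lemma}

\begin{proof}
Conditions \eqref{axioms} hold as before. If $\lambda$ has at most $n$ parts, then $s_\lambda$ is the coefficient of $\prod_iu_i^{\lambda_i-i+1}$ in the $n\times n$ determinant $\det[H^{(j-1)}(u_i)]$. Applying the bijection $g$ in each variable turns this determinant into
\[
\det[c_{1-j}\eta_{j-1}(v_i)]\prod_iH_T(v_i)
=\tau(\td)\Big(\det[c_{1-j}v_i^{1-j}]\prod_iH_T(v_i)\Big),
\]
where we used \eqref{miwa} and \eqref{commute}. The series in parentheses is the one obtained in the same way from \eqref{rec}. So $s_\lambda=\tau(\td)s_\lambda^T$, and these elements form a basis.
\end{proof}

\section{Clifford algebra action and classification of vertex operators}

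Fix a system, and define $S_k$ and $S_k^*$ on $B$ by \eqref{S} with $s_\lambda$ in place of $\s_\lambda$. Then \eqref{psi} is the action of the Clifford algebra on $\bigoplus_m z^mB$ constructed in \cite{JR}. The matrices of these operators in the basis $s_\lambda$ do not depend on the system, so \eqref{omega} holds for the linear map $\omega s_\lambda=s_{\lambda'}$. Expansion along the first row gives, as in \cite{JR},
\begin{equation}\label{expand}
S_k=\sum_{p\ge0}(-1)^ph^{(p)}_kD_p.
\end{equation}

\begin{definition}
A \emph{field} is a map
\[
S_\phi(t)=\sum_{k\in\bZ}\phi_k(t)S_k\colon B\to B((t)),
\]
where the $\phi_k\in\bC((t))$ are not all zero and $\ord\phi_k\to\infty$ as $k\to+\infty$. It is \emph{unbounded} if $\phi_k\ne0$ for infinitely many $k>0$. A \emph{dual field} is a sum $\sum_k\phi_k(t)S^*_{-k}$ with the same conditions on the $\phi_k$.
\end{definition}

The condition on the orders says only that $S_\phi(t)1=\sum_k\phi_kh_k$ lies in $B((t))$. By \eqref{psi}, fields therefore describe all generating functions of the $\psi_k$ on one component $z^mB$.

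\begin{definition}
A \emph{zero mode} is a linear operator $D$ on $B$ that fixes $1$ and is bijective on each $B^{\le n}$. A field is \emph{normally ordered} if
\begin{equation}\label{no}
S_\phi(t)=H(t)\,e^{P(t)}D,\qquad P(t)=\sum_{\alpha\ne0}P_\alpha(t)\,\partial_y^\alpha.
\end{equation}
Here $H(t)\in B((t))$, $P_\alpha(t)\in\bC((t))$, $D$ is a zero mode, and $y_n\in B^{\le n}$, $n\ge1$, are any free generators of $B$. The differential operator $P(t)$ may have infinite order.

A \emph{vertex operator} is a nonzero linear map $Y\colon B\to B((t))$ with
\begin{equation}\label{vo}
Y(1)\,Y(ab)=Y(a)\,Y(b)\qquad(a,b\in B).
\end{equation}
\end{definition}

A vertex operator has $Y(1)\ne0$, since otherwise $Y(a)^2=0$ for all $a$. So \eqref{vo} means that $Y$ is an algebra homomorphism $B\to K((t))$ followed by multiplication by $Y(1)$. The operators \eqref{classical} have this form.

\subsection*{Closed formulas for linear recurrences}

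\begin{proposition}\label{formulas}
For the system \eqref{rec} of any recurrence operator,
\begin{align}
\sum_k\varphi_k(v)S_k&=\exp\Big(\sum_{n\ge1}p_nv^n\Big)\exp\Big(-\sum_{n\ge1}\frac{v^{-n}}n\partial_{p_n}\Big)D_0,\label{f1}\\
\sum_k\varphi^*_k(v)S^*_k&=D_0^{-1}\exp\Big(-\sum_{n\ge1}p_nv^n\Big)\exp\Big(\sum_{n\ge1}\frac{v^{-n}}n\partial_{p_n}\Big).\label{f2}
\end{align}
\end{proposition}

\begin{proof}
Define $\Gamma(v)$ on $B$ by \eqref{Gamma}. It sends $H_T(v_1)$ to $(1-v_1/v)H_T(v_1)$, so it sends $H^{(0)}$ to $(1-v^{-1}T^{-1})H^{(0)}$. Hence
\begin{equation}\label{columns}
\Gamma(v)H^{(p)}=H^{(p)}-\frac{c_{-p}}{c_{1-p}\,v}H^{(p-1)}\qquad(p\ge1).
\end{equation}
The left side of \eqref{f1} sends $s_\lambda$ to a determinant with columns $p=0,\dots,l$. Its first row has entries $g(H^{(p)})=c_{-p}v^{-p}H_T(v)$, and its other rows have entries $h^{(p)}_{\lambda_i-i}$. Perform on its columns the subtractions on the right of \eqref{columns}. The first row becomes $(H_T(v),0,\dots,0)$, and the complementary minor becomes $\Gamma(v)D_0s_\lambda$. This proves \eqref{f1}.

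For $F=\sum F_ku^k\in B((u))$ and $b\in B$, consider the finite sum $\langle F,b\rangle=\sum_kF_k\,D_0S_k^*b$. For large $l$, the element $\langle F,s_\lambda\rangle$ is the determinant \eqref{jt} with $H^{(0)}$ replaced by $F$, expanded along the first column. So $\langle T^pH^{(0)},b\rangle=0$ for $p>0$.

By \eqref{columns}, applying $\Gamma(v)$ to all columns of \eqref{jt} but the first does not change the determinant. The same expansion now gives $b=\sum_kh_k\Gamma(v)D_0S_k^*b$. Apply the automorphism $\Gamma(v)^{-1}$ of $B[v^{-1}]$ to get
\[
\Gamma(v)^{-1}b=\sum_{n\ge0}v^{-n}\langle T^{-n}H^{(0)},b\rangle=\sum_{n\in\bZ}v^{-n}\langle T^{-n}H^{(0)},b\rangle .
\]
Since $F_k$ is the constant term of $g(F)\varphi_k^*$, the last sum equals $H_T(v)\sum_k\varphi^*_k(v)D_0S_k^*b$. This proves \eqref{f2}.
\end{proof}

\subsection*{General fields}
Given a field, define $\Phi\colon B((u))\to B((t))$ by $\Phi(\sum F_ku^k)=\sum F_k\phi_k(t)$. From now on, $H=H(t)$ denotes $\Phi(H^{(0)})=S_\phi(t)1$; this agrees with \eqref{no}. The Cauchy--Binet formula gives
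\begin{equation}\label{cb}
\det\big[\Phi(H^{(j-1)})(t_i)\big]_{1\le i,j\le n}=\sum_{l(\lambda)\le n}s_\lambda\det\big[\phi_{\lambda_j-j+1}(t_i)\big]_{1\le i,j\le n}.
\end{equation}
For an unbounded field, the $\phi_k$ with $k\ge0$ span an infinite-dimensional space, so \eqref{cb} is nonzero for every $n$.

If $H\ne0$, put
\[
R_p=\Phi(w_p)/H\in K((t)),\qquad \cR_n=\sum_{p=0}^nB^{\le n-p}R_p .
\]
Then $R_0=1$. Formula \eqref{expand} for the reduced system shows that $H^{-1}S_\phi(t)$ maps $B^{\le n}$ into $\cR_n$. Moreover, $H^{-1}S_\phi(t)s_\lambda$ is a determinant with first row $(R_0,\dots,R_l)$. Clearing this row by means of the first column gives
\begin{equation}\label{minor}
H^{-1}S_\phi(t)s_\lambda=\det\big[w^{(j)}_{\lambda_i-i}-R_jh_{\lambda_i-i}\big]_{1\le i,j\le l}.
\end{equation}
For a hook, all rows but the first are unit vectors. Thus, for $k\ge1$ and $p\ge0$,
\begin{equation}\label{hooks}
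H^{-1}S_\phi(t)s_{(k,1^p)}=(-1)^p\big(w^{(p+1)}_{k-1}-R_{p+1}h_{k-1}\big),\qquad
H^{-1}S_\phi(t)s_{(1^p)}=(-1)^pR_p .
\end{equation}

\subsection*{Normally ordered fields}

\begin{lemma}\label{triangular}
Suppose that a field is unbounded and that $\Phi(H^{(p)})=f_pH$ with $f_p\in\bC((t))$ for all $p$. Then $f_1$ has a pole. With $v=1/f_1$, there are a recurrence operator $T$ and series $\eta_p$ with lowest term $v^{-p}$ such that
\[
\phi_k=\phi_0\,\varphi_k(v),\qquad f_p=c_{-p}\eta_p(v),\qquad H^{(p)}=c_{-p}\eta_p(T^{-1})H^{(0)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: $\Phi$ is injective on $\bC((u))$.}
Let $V_n$ be the vector space with basis $\e_k$, $k>-n$. Let $U_n\subset V_n$ be the span of the coefficients of the series $\sum_{k>-n}\phi_k(t)\e_k$. Define an injective linear map
\[
\sigma_n\colon\textstyle\bigwedge^nV_n\to B,\qquad
\e_{\lambda_1}\wedge\e_{\lambda_2-1}\wedge\dots\wedge\e_{\lambda_n-n+1}\mapsto s_\lambda .
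\]
The coefficients of $H$ span $M=\sigma_1(U_1)$, and those of the right side of \eqref{cb} span $\sigma_n(\bigwedge^nU_n)$. The left side of \eqref{cb} is $H(t_1)\cdots H(t_n)$ times the nonzero scalar series $\det[f_{j-1}(t_i)]$. A linear functional on $B$ kills it if and only if it kills $H(t_1)\cdots H(t_n)$. Therefore
\begin{equation}\label{spans}
\sigma_n\big(\textstyle\bigwedge^nU_n\big)=M^n,
\end{equation}
where $M^n$ is the span of the products of $n$ elements of $M$.

Let $I\subset\bZ_{\ge0}$ be the set of degrees of the nonzero elements of $M$. It is infinite, because the field is unbounded. Put $\chi(q)=\sum_{d\in I}q^d$. The space $M$ has a basis with top components $h_d$, $d\in I$. So $M^2$ has a basis with top components $h_dh_{d'}$, where $d\ge d'$ lie in $I$.

The projection $U_2\to U_1$ is onto, and its kernel lies in $\bC\e_{-1}$. Let $\varepsilon\in\{0,1\}$ be the dimension of this kernel. Then $\sigma_2(\bigwedge^2U_2)$ has a basis with top components $\bar s_{(d,d'+1)}$, where $d>d'$ lie in $I$ if $\varepsilon=0$ and in $I\cup\{-1\}$ if $\varepsilon=1$. Counting by degree in \eqref{spans} gives
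\[
\tfrac q2\big(\chi(q)^2-\chi(q^2)\big)+\varepsilon\chi(q)=\tfrac12\big(\chi(q)^2+\chi(q^2)\big).
\]
The lowest terms rule out $\varepsilon=0$. For $\varepsilon=1$, put $Z=1-(1-q)\chi$. The equation becomes $Z(q)^2=Z(q^2)$. Comparing the two lowest terms shows that $Z=0$ or $Z=q^m$. The second case would make $I$ finite. So $Z=0$, $I=\bZ_{\ge0}$ and $U_1=V_1$.

Now $1\in M^n$, so $\e_0\wedge\dots\wedge\e_{1-n}\in\bigwedge^nU_n$ by \eqref{spans}. Hence $U_n$ contains $\e_0,\dots,\e_{1-n}$. It also projects onto $V_1$, so $U_n=V_n$. If $F\in u^{1-n}\bC[[u]]$ and $\Phi(F)=0$, then the functional $\e_k\mapsto F_k$ vanishes on $U_n$. Thus $F=0$.

\emph{Step 2: the entries are linear in the $h_j$.}
Compare the coefficients of each monomial in $h_1,h_2,\dots$ in the equality $\Phi(H^{(p)})=f_p\sum_jh_j\phi_j$. By Step 1 and \eqref{axioms},
\[
H^{(p)}=\sum_{j\ge0}h_jF_{pj},\qquad F_{pj}\in u^{j-p}\bC[[u]],\qquad \Phi(F_{pj})=f_p\phi_j,
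\]
and $F_{p0}$ has lowest term $u^{-p}$. Let $\gamma_j$ be the coefficient of $u^{j-1}$ in $F_{1j}$. Then $\gamma_0=1$ and
\[
\bar s_{(a,b)}=\gamma_bh_ah_b-\gamma_{a+1}h_{a+1}h_{b-1}.
\]
If $\gamma_b=0$, the $b+1$ independent elements $\bar s_{(2b-i,i)}$, $0\le i\le b$, would lie in the span of the $b$ monomials $h_{2b-i}h_i$, $0\le i<b$. So all $\gamma_j$ are nonzero.

\emph{Step 3: triangularity.}
Put $L_j=\Phi(u^j\bC[[u]])$. By Step 1, $\phi_j\notin L_{j+1}$. By Step 2, $f_1L_j=L_{j-1}$ for $j\ge0$. So $f_1\ne0$, and $v^j\phi_0\in L_j\setminus L_{j+1}$ for $j\ge0$. The least order of an element of $L_j$ tends to infinity with $j$, whence $\ord v>0$. It follows that
\begin{equation}\label{L}
L_j=\phi_0v^j\bC[[v]]
\end{equation}
for $j\ge0$. Since $f_p\phi_p\in L_0$, we get $f_p\in v^{-p}\bC[[v]]$. Also $f_p\phi_0\in\phi_{-p}+L_{1-p}$. If \eqref{L} holds for $j=1-p$, then $f_p$ must have a pole of order exactly $p$ in $v$, and \eqref{L} holds for $j=-p$.

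Thus $g=\phi_0^{-1}\Phi$ is an order-preserving bijection $\bC((u))\to\bC((v))$ with $g(1)=1$. It is the map attached to the recurrence operator $T=g^{-1}v^{-1}g$. The equality $g(H^{(p)})=f_p\,g(H^{(0)})$ gives the remaining assertions.
\end{proof}

\begin{theorem}\label{t1}
The following properties of a system are equivalent.
\begin{enumerate}
\item[(a)] Some field is normally ordered.
\item[(b)] After passing to an equivalent system, some unbounded field has the form
\[
S_\phi(t)=H(t)\sum_{p\ge0}(-1)^pf_p(t)D_p,\qquad f_p\in\bC((t)).
\]
\item[(c)] There are a recurrence operator $T$ and a tau-function $\tau=e^w$ such that $s_\lambda=\tau(\td)s_\lambda^T$ for all $\lambda$.
\end{enumerate}
For any field as in {\rm(a)} or {\rm(b)}, one can choose $T$ so that $\phi_k(t)=\phi_0(t)\varphi_k(v(t))$ with $0\ne v(t)\in t\bC[[t]]$. In case {\rm(c)},
\begin{equation}\label{f3}
\sum_k\varphi_k(v)S_k=H_T(v)\,e^{Q(v)}D',\qquad
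Q(v)=-\sum_{n\ge1}\frac{v^{-n}}n\partial_{p_n}+(\Delta_vw)(\td),
\end{equation}
where $D'=\tau(\td)D_0\tau(\td)^{-1}$ and $D_0$ belongs to the system \eqref{rec}.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Assume \eqref{no}. Then $H\ne0$. Suppose that there is a largest $n$ with $\phi_n\ne0$. Then $n\ge0$, and $H\in B\otimes\bC((t))$ has degree $n$. So \eqref{no} raises every degree by exactly $n$. But $S_\phi(t)s_{(n+1)}$ has degree at most $2n$, since $s_{(n,n+1)}=0$. Hence the field is unbounded.

Give $y_n$ weight $n$. By counting dimensions, the monomials $y^\alpha$ of weight at most $n$ form a basis of $B^{\le n}$. The operator $e^{P(t)}=H^{-1}S_\phi(t)D^{-1}$ maps $B^{\le n}$ into $\cR_n$ and commutes with every $\partial_y^\alpha$. By \eqref{hooks}, $R_p=(-1)^pe^{P(t)}Ds_{(1^p)}$. So $\partial_y^\alpha R_p\in\cR_{p-d}$ when $y^\alpha$ has weight $d$. By Taylor's formula, the value $f_p\in\bC((t))$ of $R_p$ at $y=0$ is
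\[
f_p=\sum_\alpha\frac{(-y)^\alpha}{\alpha!}\,\partial_y^\alpha R_p=R_p+\sum_{r<p}b_{pr}R_r,\qquad b_{pr}\in B^{\le p-r}.
\]
The equivalent system $H^{(p)}=w_p+\sum_{r<p}b_{pr}w_r$ satisfies $\Phi(H^{(p)})=f_pH$. Now \eqref{expand} gives (b).

(b)$\Rightarrow$(c). By \eqref{expand}, $\sum_p(-1)^p(\Phi(H^{(p)})-f_pH)D_p=0$. We have $D_ns_{(1^n)}=1$ and $D_ps_{(1^n)}=0$ for $p>n$. Induction gives $\Phi(H^{(n)})=f_nH$ for all $n$, and in particular $f_0=1$. Lemmas \ref{triangular} and \ref{twist} give (c) and the form of the $\phi_k$.

(c)$\Rightarrow$(a). The operators $S_k$ are obtained from those of \eqref{rec} by conjugation with $\tau(\td)$. So \eqref{f3} follows from \eqref{f1} and \eqref{commute}. Since $\tau(\td)$ fixes $h_k=s^T_{(k)}=s_{(k)}$, we have $\tau([v])=1$ and $Q(v)1=0$. Thus \eqref{f3} has the form \eqref{no}.
\end{proof}

\subsection*{Multiplicative fields}
The next lemma is the main step. Its proof does not use that the elements $h_k=s_{(k)}$ generate $B$, so it also applies to the transposed family of Remark \ref{transpose}.

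\begin{lemma}\label{main}
Suppose that $S_\phi(t)=YD$, where $Y$ is a vertex operator and $D$ is a zero mode. Then the field is unbounded, and the elements $Dh_k$, $k\ge1$, generate $B$ freely. Moreover, there is $x\in\bC((t))$ such that, after column operations,
\[
\Phi(H^{(p)})=\kappa_px^pH,\qquad\kappa_p\in\bC^\times,\quad\kappa_0=\kappa_1=1.
\]
\end{lemma}

\begin{proof}
Put $s'_\lambda=Ds_\lambda$ and $h'_k=Dh_k$. We have $H=Y(1)\ne0$. The map $A=H^{-1}Y$ is an algebra homomorphism $B\to K((t))$. It maps $B^{\le n}$ into $\cR_n$, and $A(s'_\lambda)$ is given by \eqref{minor} and \eqref{hooks}.

\emph{Step 1: the field is unbounded.}
Otherwise there is a largest $n$ with $\phi_n\ne0$, and $n\ge0$. Define a linear map $\bar Y$ of degree $n$ by $\bar Y\bar s'_\lambda=\bar s_{(n,\lambda)}$. Taking top components in \eqref{vo} gives $\bar h_n\bar Y(ab)=\bar Y(a)\bar Y(b)$. So $\ker\bar Y$ is an ideal. It contains $\bar s'_{(n+1)}$. Its dimension in degree $2n+3$ is therefore at least the number $N$ of partitions of $n+2$.

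On the other hand, $\bar Y$ kills those $\bar s'_\lambda$ for which $\lambda_i-i=n$ for some $i$, and sends the others to distinct basis elements, up to sign. If $|\lambda|=2n+3$, then $\lambda_i-i=n$ is possible only for $i=1$. Then $\lambda=(n+1,\mu)$, where $\mu$ is a partition of $n+2$ other than $(n+2)$. The dimension is thus $N-1$, a contradiction.

\emph{Step 2: the $R_p$ are polynomials in $R=R_1$.}
By Step 1, \eqref{cb} is nonzero for $n=2$, so $R\notin K$. Subtracting a suitable element of $K$ from $R$ gives a series of finite nonzero order. Hence $R$ is transcendental over $K$. Next,
\[
R^n=(-1)^nA\big((h'_1)^n\big)\in\cR_n .
\]
The independent elements $1,R,\dots,R^n$ thus lie in the $K$-span of $R_0,\dots,R_n$. So the $R_p$ are independent over $K$, and the coefficient of $R_n$ in $R^n$ is a nonzero element of $B^{\le0}=\bC$. It follows that $\bigcup_n\cR_n=B[R]$, and that
\begin{equation}\label{R2}
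R_2=\alpha R^2+\beta R+\gamma,\qquad\alpha\in\bC^\times,\quad\beta\in B^{\le1},\quad\gamma\in B^{\le2}.
\end{equation}

\emph{Step 3: $h_0,h_1,\dots$ are independent over $A(B)$.}
In the determinant \eqref{jt} for the reduced system, subtract $R_j$ times the column of $w_0$ from the column of $w_j$, for all $j\ge1$. Expand along the first column and use \eqref{minor}. We obtain
\[
b=\sum_{j\ge0}h_j\,A(DS^*_jb)\qquad(b\in B).
\]
The operator $S_j^*$ lowers the degree by $j$, and $R_p=(-1)^pA(s'_{(1^p)})$. Multiplying the last identity by $R_p$ therefore shows that the map
\[
\bigoplus_{j=0}^nB^{\le n-j}\to\cR_n,\qquad(b_j)\mapsto\sum_jh_jA(b_j),
\]
is onto. By Step 2 the two spaces have the same finite dimension, so the map is injective. In particular $A$ is injective and extends to $A\colon K\to K(R)$, and the $h_j$ are linearly independent over $A(K)$.

\emph{Step 4: a criterion for constants.}
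Let $\partial$ be the derivation $\partial/\partial R$ of $K(R)$ over $K$. By \eqref{hooks}, $\partial A(h'_k)=-h_{k-1}$. For every polynomial $F$ we get
\begin{equation}\label{chain}
\partial A\big(F(h')\big)=-\sum_{k\ge1}h_{k-1}\,A\big((\partial_kF)(h')\big),
\end{equation}
where $\partial_kF$ is the $k$th partial derivative. By Step 3, $F(h')=0$ implies $(\partial_kF)(h')=0$ for all $k$. So there is no nonzero relation of least degree, and the $h'_k$ are algebraically independent. By counting dimensions in $B^{\le n}$, they generate $B$. Now \eqref{chain} extends to rational $F$, and Step 3 gives
\begin{equation}\label{const}
r\in K,\quad\partial A(r)=0\quad\Longrightarrow\quad r\in\bC .
\end{equation}

\emph{Step 5: construction of $x$.}
Let $t_1$ be a new variable. For $p=0,1$ put
\[
G_p=\phi_{-p-1}(t_1)+(-1)^p\sum_{k\ge1}s'_{(k,1^p)}\,\phi_{k-1}(t_1)\in B((t_1)).
\]
We apply $A$ to the coefficients and work in $K(R)((t_1))$. There $R_p$ is an element of the coefficient field $K(R)$, while $R_p(t_1)\in K((t_1))$ is the same series written in the new variable. By \eqref{hooks},
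\[
A(G_p)=H(t_1)\big(R_{p+1}(t_1)-R_{p+1}\big).
\]
In particular $G_0\ne0$. Write $G_1/G_0=\sum_j\rho_jt_1^j$ with $\rho_j\in K$. By \eqref{R2},
\[
\sum_jA(\rho_j)\,t_1^j=\alpha R(t_1)+\alpha R+\beta .
\]
Since $A(h'_1)=-R$, the element $A(\rho_j+\delta_{j0}\alpha h'_1)$ is the coefficient of $t_1^j$ in $\alpha R(t_1)+\beta$. It lies in $K$, so it is killed by $\partial$. By \eqref{const} it is a complex number. Thus
\[
x=R+\beta/\alpha\in\bC((t)).
\]
By Step 2, $\kappa_px^p=R_p+\sum_{r<p}b_{pr}R_r$ with $\kappa_p\in\bC^\times$, $\kappa_0=\kappa_1=1$ and $b_{pr}\in B^{\le p-r}$. It remains to take $H^{(p)}=w_p+\sum_{r<p}b_{pr}w_r$.
\end{proof}

\begin{theorem}\label{t2}
The following properties of a system are equivalent.
\begin{enumerate}
\item[(a)] Some field equals $YD$, where $Y$ is a vertex operator and $D$ is a zero mode.
\item[(b)] Some field has the form \eqref{no}, where $P(t)$ is a differential operator of finite order.
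\item[(c)] There is a recurrence operator $T$ such that $s_\lambda=s^T_\lambda$ for all $\lambda$.
\end{enumerate}
The fields in {\rm(a)} are exactly those with $\phi_k(t)=\phi_0(t)\varphi_k(v(t))$, where $\phi_0\ne0$ and $0\ne v(t)\in t\bC[[t]]$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(c). By Lemma \ref{main}, Lemma \ref{triangular} applies with $f_p=\kappa_pf_1^p$. It gives $\eta_p=v^{-p}$, which is \eqref{rec}, and it gives the form of the $\phi_k$. By Proposition \ref{recprop}(2), another choice of $T$ only replaces $v^{-1}$ by $\alpha v^{-1}+\beta$, so this form does not depend on the choice. Conversely, all such fields satisfy (a) by \eqref{f1}.

(c)$\Rightarrow$(b). This is \eqref{f1} together with Proposition \ref{recprop}(3).

(b)$\Rightarrow$(a). Theorem \ref{t1} gives $e^{P(t)}D=e^{Q(v(t))}D'$. Use this for two variables $t_1,t_2$ to eliminate $D$ and $D'$. Both exponents lower the degree, so we may take logarithms:
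\[
P(t_1)-P(t_2)=Q(v(t_1))-Q(v(t_2)).
\]
An operator has order at most $N$ if and only if its $(N+1)$-fold commutators with multiplication operators vanish. So the order does not depend on the generators, and the right side has order at most some $N\ge1$ in the $\partial_{p_n}$. Hence the coefficients of the monomials of degree greater than $N$ in $\Delta_vw$ are independent of $v$. They vanish at $v=0$, so they are zero. By Lemma \ref{gauss}, $Q(v)$ is a derivation. Then $e^{Q(v)}$ is a homomorphism, and \eqref{f3} gives (a).
\end{proof}

\subsection*{Vertex operators}

\begin{theorem}\label{t3}
The following properties of a system are equivalent.
\begin{enumerate}
\item[(a)] Some field is a vertex operator.
\item[(b)] Some dual field is a vertex operator.
\item[(c)] One has $s_\lambda=s_\lambda^T$ for all $\lambda$, where $T$ is one of the operators
\[
{\rm(I)}\ \ f(u),\qquad{\rm(II)}\ \ f(u)+c\,u\partial_u,\qquad{\rm(III)}\ \ f(u)\,q^{u\partial_u}.
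\]
Here $f\in\bC((u))$ has order $-1$, $c\ne0$, $q\ne0,1$, and $q^{u\partial_u}u^k=q^ku^k$.
\end{enumerate}
In this case the operator $D_0$ of \eqref{rec} is the automorphism $h_k\mapsto h^{(1)}_{k-1}$, and \eqref{f1}, \eqref{f2} are vertex operators. Every field that is a vertex operator is obtained from \eqref{f1} by a substitution $v=v(t)$ and multiplication by a scalar series.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(c). By Theorem \ref{t2}, $s_\lambda=s^T_\lambda$ for some $T$, and the field is obtained from \eqref{f1} as stated. Since $v(t)$ is transcendental over $K$, the map $\Gamma(v)D_0\colon B\to B[v^{-1}]$ is a homomorphism. Setting $v^{-1}=0$ shows that $D_0$ is one too. By Proposition \ref{recprop}(3),
\begin{equation}\label{shift}
uTu^{-1}=\alpha T+\beta,\qquad\alpha\ne0 .
\end{equation}
Note that $u(u\partial_u)u^{-1}=u\partial_u-1$, and that a $u$-adically continuous operator commuting with $u$ is multiplication by a series. If $\alpha=1$, then $T+\beta u\partial_u$ commutes with $u$, which gives (I) or (II). If $\alpha\ne1$, we add a constant to $T$ to make $\beta=0$; this does not change $s_\lambda^T$. Then $T\alpha^{u\partial_u}$ commutes with $u$, which gives (III) with $q=1/\alpha$.

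(c)$\Rightarrow$(a), (b). The three operators satisfy \eqref{shift}. By Proposition \ref{recprop}(3) and its proof, $D_0$ is the stated automorphism. So \eqref{f1} and \eqref{f2} satisfy \eqref{vo}.

(b)$\Rightarrow$(a). By \eqref{omega}, the fields of the transposed family are the dual fields of the given system, and conversely. So the transposed family has a field that is a vertex operator. By Lemma \ref{main} with $D=1$, the elements $s_{(1^k)}$ generate $B$ freely, and they define the same filtration. Hence the transposed family is a system. By the implications already proved, one of its dual fields is a vertex operator. This is a field of the given system.
\end{proof}

\section{Applications}

\subsection*{Characters of classical Lie algebras}
Let $T=f(u)=au^{-1}+\cdots$. Then $\varphi_k(1/f(u))=u^k$, and \eqref{f1} becomes
\[
\sum_ku^kS_k=H^{(0)}(u)A(u),\qquad A(u)\,H^{(0)}(y)=a^{-1}y\big(f(y)-f(u)\big)H^{(0)}(y),
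\]
where $A(u)$ is an algebra homomorphism. Conversely, if $\phi_k=t^k$, then the operator $T$ of Lemma \ref{triangular} is multiplication by a series. So the ordinary generating function is a vertex operator exactly for family (I).

The symplectic and orthogonal characters have $H^{(p)}=(u^{-p}+u^p)H^{(0)}$ for $p>0$; see \cite[Section 5]{JR}. This system is equivalent to that of $f=u^{-1}+u$. Here $A(u)$ multiplies $H^{(0)}(y)$ by $(1-uy)(1-y/u)$, and we recover the operators of \cite{Ba,JN}.

\subsection*{Shifted Schur functions and a $q$-analogue}
By \cite[Theorem 13.1]{OO}, the shifted Schur functions are given by \eqref{jt} with $h^{(p)}_k=\theta^ph_{k+p}$, where $\theta$ is the automorphism $h_k\mapsto h_k+(k-1)h_{k-1}$. Then $H^{(p+1)}=(T+p)H^{(p)}$ with $T=u^{-1}+u\partial_u$. So they equal $s^T_\lambda$ and belong to family (II), with $D_0=\theta$. Put $v^{-1}=x+1$. Define the falling factorial for all $k\in\bZ$ by $(x|0)=1$ and $(x|k+1)=(x-k)(x|k)$. Then $\varphi_k=1/(x|k)$, and
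\[
\sum_k\frac{S_k}{(x|k)}=\exp\Big(\sum_{n\ge1}\frac{p_n}{(x+1)^n}\Big)\exp\Big(-\sum_{n\ge1}\frac{(x+1)^n}n\partial_{p_n}\Big)\,\theta .
\]

Family (III) does not occur among the examples of \cite{JR}. For $T=(u^{-1}+1)q^{u\partial_u}$, formula \eqref{f1} holds with
\[
\varphi_0=1,\qquad\varphi_{k-1}=(q^{-k}v^{-1}-1)\varphi_k,\qquad D_0h_k=q^kh_k+q^{k-1}h_{k-1}.
\]

\subsection*{Linear recurrences}
The recurrences of Sergeev and Veselov \cite{SV}, in the form used in \cite{JR}, are
\[
h^{(p+1)}_k=h^{(p)}_{k+1}+a(k)h_k^{(p)}+b(k)h^{(p)}_{k-1}.
\]

\begin{corollary}\label{sv}
The factorizations \eqref{f1} and \eqref{f2} hold for all $a$ and $b$. Some field is a vertex operator if and only if $a(k)$ is an arithmetic progression and $b(k)$ is constant.
\end{corollary}

\begin{proof}
The operator $uTu^{-1}$ has coefficients $1$, $a(k-1)$, $b(k-1)$. So \eqref{shift} means that $\alpha=1$, $a(k-1)=a(k)+\beta$ and $b(k-1)=b(k)$.
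\end{proof}

Thus the class of Theorem \ref{t3} is strictly smaller than that of Theorem \ref{t2}. The next two examples show that the other inclusions are strict as well. Both are systems, since their top components are classical.

\begin{example}
Let $H^{(2)}=(u^{-2}+u)H^{(0)}$ and $H^{(p)}=u^{-p}H^{(0)}$ for $p\ne2$. Condition (b) of Theorem \ref{t1} holds with $\phi_k=t^k$. Suppose that $s_\lambda=s_\lambda^T$. As in the proof of Proposition \ref{recprop}(2), we may assume that $T=u^{-1}$ on $\bC[[u]]$. Then $TH^{(1)}-u^{-2}H^{(0)}$ lies in $\bC((u))$. But $TH^{(1)}$ is an element of $W$ of order $-2$. So this difference is $H^{(0)}$ times a nonzero element of $B[u,u^{-1}]$, and has nonconstant coefficients. Hence the conditions of Theorem \ref{t2} fail.
\end{example}

\begin{example}
Let $H^{(1)}=u^{-1}H^{(0)}+h_1^2u^2$ and $H^{(p)}=u^{-p}H^{(0)}$ for $p\ne1$. The coefficients of $u$ and $u^2$ in $H^{(1)}+bH^{(0)}$ are $h_2+bh_1$ and $h_3+h_1^2+bh_2$. For no $b\in B$ are both of them linear combinations of the $h_k$. So the system is not equivalent to one of those in Lemma \ref{twist}, and none of its fields is normally ordered.
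\end{example}

\subsection*{Plethystic characters}
For a nonempty partition $\pi$ let
\[
L_\pi=\exp\Big(-\sum_{k\ge1}\frac1k\,\s_\pi(x_1^k,x_2^k,\dots)\Big),\qquad s^{(\pi)}_\lambda=L_\pi^\perp\s_\lambda,
\]
where $L_\pi^\perp$ is the adjoint of multiplication by $L_\pi$. Fauser, Jarvis and King constructed fermion fields for these functions. They asked \cite[Section 5]{FJK} whether the $s_\lambda^{(\pi)}$ have a Jacobi--Trudi presentation in the sense of \cite{JR}.

\begin{corollary}\label{pleth}
There are series $H^{(p)}\in u^{-p}+u^{1-p}\Lambda[[u]]$ whose determinants \eqref{jt} are the functions $s_\lambda^{(\pi)}$ if and only if $|\pi|\le2$.
\end{corollary}

\begin{proof}
For $\pi=(1)$ the operator $L_\pi^\perp$ is an automorphism, and we apply it to the classical identity. For $|\pi|=2$ the functions are the orthogonal and symplectic characters.

Conversely, suppose that such series exist. The constant term of $s_\lambda^{(\pi)}$ is the coefficient of $\s_\lambda$ in $L_\pi$. Taking constant terms in \eqref{jt} therefore shows that $L_\pi(\xi)$ is a tau-function. The series $w=\log L_\pi(\xi)$ has degree $|\pi|$ in $\xi$, and it contains $\xi_1^{|\pi|}$ with a nonzero coefficient. The coefficient of $a$ in $\Delta_aw$ is $\partial_{\xi_1}w$, which has degree $|\pi|-1$. Lemma \ref{gauss} gives $|\pi|\le2$.
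\end{proof}

\end{document}
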